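\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bd}{\boldsymbol{d}}

\title{A Short Proof of Ryser's Theorem for\\ Symmetric $\brho$-latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahmanian and Hilton determined when a symmetric $r\times r$ array can be
completed to a symmetric $n\times n$ array in which no row or column repeats a
symbol, each symbol is used a given number of times, and some or all of the new
diagonal entries are specified. Their theorem contains those of Cruse and of
Andersen and Hoffman. Its proof rests on a detachment theorem for hypergraphs
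and on the $(g,f)$-factor theorem. We give a short proof that works on the array
itself and assumes nothing beyond the existence of Euler tours.
\end{abstract}

\noindent\textbf{Keywords:} latin square, embedding, Cruse's theorem,
Andersen--Hoffman theorem, Euler tour.

\noindent\textbf{Mathematics Subject Classifications:} 05B15, 05C70, 05C15.

\section{Introduction}

We write $[k]:=\{1,\dots,k\}$ and $x^+:=\max\{x,0\}$. Fix integers
$0\le r\le n\le k$ with $n\ge1$, and an integer vector
$\brho=(\rho_1,\dots,\rho_k)$ whose entries lie in $[n]$ and add up to $n^2$. An
array with one \emph{symbol} from $[k]$ in each cell is a \emph{$\brho$-latin
rectangle} if no row or column repeats a symbol and each symbol $\ell$ is used at
most $\rho_\ell$ times. If the array is $n\times n$, then $\ell$ is used exactly
$\rho_\ell$ times, and we have a \emph{$\brho$-latin square}. Ordinary latin
squares are the case $k=n$, which forces $\brho=(n,\dots,n)$.

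From now on $L$ is a symmetric $r\times r$ $\brho$-latin rectangle, $e_\ell$ is
the number of its cells that contain $\ell$, and $m:=n-r$. Let
$\bd=(d_1,\dots,d_k)$ be a vector of non-negative integers with sum $D\le m$. A
\emph{completion of $L$ with diagonal tail $\bd$} is a symmetric $\brho$-latin
square that has $L$ in its top left corner and has at least $d_\ell$ copies of
each symbol $\ell$ among its last $m$ diagonal entries. The order of these
entries is immaterial, since the last $m$ rows and columns may be permuted
simultaneously. This note concerns the following problem.

\begin{problem}\label{prob}
For which $L$ and $\bd$ does such a completion exist?
\end{problem}

For ordinary latin squares the answer is classical. Cruse found the symmetric
counterpart of Ryser's theorem \cite{Ryser}, and Andersen and Hoffman
independently added the diagonal.

\begin{theorem}[{\cite{Cruse}}]\label{cruse}
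Let $k=n$ and $D=0$. A completion exists if and only if $e_\ell\ge 2r-n$ for all
$\ell$, and $e_\ell\equiv n\pmod 2$ for at least $r$ symbols $\ell$.
\end{theorem}

\begin{theorem}[{\cite{Andersen,Hoffman}}]\label{ah}
Let $k=n$ and $D=m$. A completion exists if and only if
$e_\ell\ge 2r-n+d_\ell$ and $e_\ell+d_\ell\equiv n\pmod 2$ for all $\ell$.
\end{theorem}

For general $\brho$, the non-symmetric problem was treated by Goldwasser, Hilton,
Hoffman and \"Ozkan \cite{GHHO} and by Bahmanian \cite{B22}.
Problem~\ref{prob} was solved by Bahmanian and Hilton \cite{BH}, and Bahmanian
and Johnsen-Yu \cite{BJ} have since extended the solution to equitable
rectangles.

To state it, let $M_i$ be the set of the $k-r$ symbols missing from row $i$ of
$L$. For $I\subseteq[r]$ and $K\subseteq[k]$ put $\bar I:=[r]\setminus I$,
$\bar K:=[k]\setminus K$, and
\[
\mu_K(i):=|M_i\cap K|,\qquad \mu_I(\ell):=|\{i\in I \mid \ell\in M_i\}|.
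\]
Let $q$ be the number of symbols $\ell$ for which $\rho_\ell-e_\ell-d_\ell$ is
odd, and let
\[
g_\ell:=\rho_\ell-e_\ell-m,\qquad
f_\ell:=\left\lfloor\frac{\rho_\ell-e_\ell-d_\ell}{2}\right\rfloor .
\]

Suppose that a completion exists, and that $\ell$ appears $t_\ell$ times in its
top right $r\times m$ block. Then $\ell$ appears $\rho_\ell-e_\ell-t_\ell$ times
in the last $m$ rows, and this number is at most $m$. It appears
$\rho_\ell-e_\ell-2t_\ell$ times in the bottom right $m\times m$ block, and this
number is at least $d_\ell$. Hence
\begin{equation}\label{bounds}
g_\ell\le t_\ell\le f_\ell\qquad\forall \ell\in[k].
\end{equation}
In particular $g_\ell\le f_\ell$, which is equivalent to
\begin{equation}\label{adm1}
\rho_\ell-e_\ell+d_\ell\le 2m\qquad\forall \ell\in[k].
\end{equation}
By symmetry, $\ell$ fills an even number of off-diagonal cells outside $L$. So if
$\rho_\ell-e_\ell-d_\ell$ is odd, at least $d_\ell+1$ of the last $m$ diagonal
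entries equal $\ell$. Therefore
\begin{equation}\label{adm2}
q\le m-D .
\end{equation}
In \cite{BH}, $L$ is called \emph{$(\brho,\bd)$-admissible} if \eqref{adm1} and
\eqref{adm2} hold and $q\equiv m-D\pmod 2$. This congruence is always true,
because $q\equiv\sum_\ell(\rho_\ell-e_\ell-d_\ell)=n^2-r^2-D\pmod 2$. We can now
state the theorem that we reprove.

\begin{theorem}[{\cite[Theorem 1.3]{BH}}]\label{main}
A symmetric $r\times r$ $\brho$-latin rectangle $L$ has a completion with
diagonal tail $\bd$ if and only if $L$ is $(\brho,\bd)$-admissible and, for all
$I\subseteq[r]$ and $K\subseteq[k]$,
\begin{equation}\label{long}
m|\bar I|+\sum_{\ell\in\bar K}f_\ell\ \ge\
\sum_{\ell\in K}\bigl(g_\ell-\mu_I(\ell)\bigr)^+
+\sum_{i\in I}\bigl(m-\mu_K(i)\bigr)^+ .
\end{equation}
\end{theorem}

\begin{remark}\label{alt}
Our proof also gives the second form of the theorem in \cite{BH}, which has the
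following two conditions in place of \eqref{long}.
\begin{align}
m|I|&\le\sum_{\ell\in[k]}\min\{f_\ell,\mu_I(\ell)\}
  &&\forall I\subseteq[r],\label{alt1}\\
\sum_{\ell\in K}g_\ell^+&\le\sum_{i\in[r]}\min\{m,\mu_K(i)\}
  &&\forall K\subseteq[k].\label{alt2}
\end{align}
\end{remark}

The proofs in \cite{BH} and \cite{BJ} pass from the array to a colored complete
graph, then to an amalgamation of that graph, and then to a factor of a bipartite
graph. They invoke a detachment theorem for hypergraphs \cite{B12} and bipartite
forms \cite{CK,HHKL} of Lov\'asz's $(g,f)$-factor theorem \cite{Lovasz}. We need
neither these translations nor these theorems. We choose the new symbols of the
first $r$ rows, fill the remaining cells with the right supply of symbols while
ignoring repetitions, and then remove the repetitions two rows at a time.

The ingredients have earlier sources. The plan of choosing symbols before
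arranging them, and the bounds \eqref{bounds}, come from \cite{BH}.
Lemma~\ref{choose} is a case of the bipartite factor theorem, and we prove it by
the standard path argument, as used for orientations by Frank and Gy\'arf\'as
\cite{FG}. Lemma~\ref{repair} is a case of a theorem of Bryant \cite{Bryant}, and
the exchange that proves it is essentially his (see also \cite{BM}). The
balancing of two classes along an Euler tour is familiar from de Werra's work on
edge-colorings \cite{deWerra}. Our contribution is to show that the whole theorem
follows from these two short arguments and a pairing of cells.

Section~\ref{pre} contains the two lemmas, with full proofs, and
Section~\ref{proof} deduces Theorem~\ref{main}. In Section~\ref{cor} we recover
Theorems~\ref{cruse} and~\ref{ah}.

\section{Prerequisites}\label{pre}

For a vector $x$ indexed by symbols, let $x(K):=\sum_{\ell\in K}x_\ell$. Put
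\[
\mu(I,K):=\sum_{i\in I}\mu_K(i)=\sum_{\ell\in K}\mu_I(\ell).
\]
A \emph{selection} consists of an $m$-element set $S_i\subseteq M_i$ for each
$i\in[r]$. Selections exist, as $k-r\ge m$. Given one, we let $t_\ell$ be the
number of $i$ with $\ell\in S_i$.

\begin{lemma}\label{choose}
Suppose that $g_\ell\le f_\ell$ for all $\ell$, and that for all $I\subseteq[r]$
and $K\subseteq[k]$,
\begin{equation}\label{cut}
g(K)\le m|\bar I|+\mu(I,K)\qquad\text{and}\qquad f(\bar K)\ge m|I|-\mu(I,K).
\end{equation}
Then some selection satisfies \eqref{bounds}.
\end{lemma}

\begin{proof}
Take a selection that minimizes the \emph{error}, the sum over $\ell$ of the
distance from $t_\ell$ to the interval $[g_\ell,f_\ell]$. Draw an arc $a\to b$
between symbols whenever $a\in S_i$ and $b\in M_i\setminus S_i$ for some $i$.

Given a directed path from $a$ to $b\ne a$, pick such an $i$ for each of its
arcs, and replace the tail of the arc by its head in $S_i$. The vertices of a
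path are distinct, so we obtain a selection even if some $i$ is picked more than
once. This \emph{shift} lowers $t_a$ by one, raises $t_b$ by one, and changes no
other $t_\ell$.

Let $K$ be a set of symbols with no arc from $\bar K$ to $K$, and let
$I:=\{i\mid S_i\not\subseteq K\}$. If $i\in I$, then $S_i$ contains all of
$M_i\cap K$, since otherwise an arc would enter $K$. Thus
$t(K)=m|\bar I|+\mu(I,K)$ and $t(\bar K)=rm-t(K)=m|I|-\mu(I,K)$. By \eqref{cut},
\begin{equation}\label{closed}
t(K)\ge g(K)\qquad\text{and}\qquad t(\bar K)\le f(\bar K).
\end{equation}

If $t_b<g_b$ for some $b$, let $K$ consist of $b$ and all symbols from which $b$
can be reached. By \eqref{closed}, some $a\in K$ has $t_a>g_a$. If instead
$t_a>f_a$ for some $a$, let $\bar K$ consist of $a$ and all symbols that can be
reached from $a$. By \eqref{closed}, some $b\in\bar K$ has $t_b<f_b$. In either
case, a shift from $a$ to $b$ brings one of $t_a,t_b$ closer to its interval and
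takes the other no further from its own. This contradicts minimality, so
\eqref{bounds} holds.
\end{proof}

Every multigraph, with loops counted twice in the degree, has an orientation in
which each vertex of degree at least two is the tail of an arc and the head of an
arc. Indeed, join a new vertex to all vertices of odd degree, orient each
component along an Euler tour, and delete the new vertex. The in-degree and
out-degree of any vertex then differ by at most one.

\begin{lemma}\label{repair}
Let $A$ be a symmetric $n\times n$ array in which none of the first $r$ rows
repeats a symbol, and no symbol appears more than $m$ times in the last $m$ rows.
Then the entries outside the top left $r\times r$ block can be permuted, with
diagonal entries staying on the diagonal, to give a symmetric array in which no
row repeats a symbol.
\end{lemma}

\begin{proof}
Consider all arrays that arise from $A$ by such a permutation and satisfy the
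hypotheses of the lemma. Let $B$ be one that maximizes the number of pairs
$(i,\ell)$ such that row $i$ contains $\ell$. Suppose that row $u$ of $B$ repeats
a symbol $a$. Then $u>r$. As $a$ appears at most $m$ times in the last $m$ rows,
it is absent from some row $v>r$.

Leaving aside $(u,v)$ and $(v,u)$, divide the cells of rows $u$ and $v$ into the
pairs
\[
\{(u,u),(v,v)\}\qquad\text{and}\qquad\{(u,w),(v,w)\}
\quad\text{for } w\in[n]\setminus\{u,v\}.
\]
Let $H$ be the multigraph on the symbols that has one edge for each pair, joining
the two entries of that pair. Orient $H$ as above. Within each pair, put the tail
of the arc in row $u$ and its head in row $v$. Then make the corresponding
changes in columns $u$ and $v$ to restore symmetry.

This is a permutation of the permitted kind. In a row other than $u$ and $v$, at
most the entries in columns $u$ and $v$ have changed places, and rows $u$ and $v$
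together have the same entries as before. So the hypotheses still hold.

A symbol that appears at least twice in rows $u$ and $v$ together either equals
$B_{uv}=B_{vu}$ or has degree at least two in $H$. In both cases it now lies in
each of the two rows. Hence no symbol lies in fewer rows than before, while $a$
lies in one more. This contradicts the choice of $B$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\noindent\emph{Necessity.} Admissibility was proved in the introduction. Given a
completion, let $S_i$ be the set of the last $m$ entries of row $i$, for
$i\in[r]$. This is a selection satisfying \eqref{bounds}. Each symbol $\ell$ lies
in at least $g_\ell-\mu_I(\ell)$ of the sets $S_i$ with $i\in\bar I$, so the
first sum on the right of \eqref{long} is at most $m|\bar I|$. Each $S_i$ has at
least $m-\mu_K(i)$ elements in $\bar K$, so the second sum is at most
$t(\bar K)\le f(\bar K)$. Adding these bounds gives \eqref{long}.

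\medskip
\noindent\emph{Sufficiency.} Every term on the right of \eqref{long} is
non-negative. Applying \eqref{long} to the pairs $(I,[k])$ and $([r],K)$ and
discarding terms, we get
\[
m|\bar I|\ge\sum_{\ell\in K}\bigl(g_\ell-\mu_I(\ell)\bigr),\qquad
f(\bar K)\ge\sum_{i\in I}\bigl(m-\mu_K(i)\bigr).
\]
This is \eqref{cut}. Also $g_\ell\le f_\ell$ by \eqref{adm1}, so
Lemma~\ref{choose} provides a selection satisfying \eqref{bounds}. Put $L$ in the
top left corner of an $n\times n$ array. For $i\in[r]$, write $S_i$ in any order
in the last $m$ cells of row $i$, and in the same order in the last $m$ cells of
column $i$.

The bottom right block must now receive $c_\ell:=\rho_\ell-e_\ell-2t_\ell$ copies
of each symbol $\ell$. We have $c_\ell\ge d_\ell$ because $t_\ell\le f_\ell$, and
$\sum_\ell c_\ell=n^2-r^2-2rm=m^2$. Place $d_\ell$ copies of $\ell$ on the
diagonal of the block, and one more if $c_\ell-d_\ell$ is odd. This takes $D+q$
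cells, so there is room by \eqref{adm2}. An even number of copies of each symbol
is left, and hence an even number of cells is empty. Pair each empty off-diagonal
cell with its mirror image, and pair the empty diagonal cells arbitrarily. Use up
the remaining copies by putting two equal symbols in each pair.

The resulting array is symmetric, contains each $\ell$ exactly $\rho_\ell$ times,
and has at least $d_\ell$ copies of $\ell$ among its last $m$ diagonal entries.
None of its first $r$ rows repeats a symbol. Its last $m$ rows contain $\ell$
exactly $\rho_\ell-e_\ell-t_\ell$ times, which is at most $m$ because
$t_\ell\ge g_\ell$. Lemma~\ref{repair} now removes all repetitions from the rows,
and so by symmetry from the columns. The result is a completion of $L$ with
diagonal tail $\bd$. \qed

\begin{proof}[Proof of Remark \ref{alt}]
A selection satisfying \eqref{bounds} gives \eqref{alt1}, since $\ell$ lies in at
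most $\min\{f_\ell,\mu_I(\ell)\}$ of the sets $S_i$ with $i\in I$. It gives
\eqref{alt2}, since $\sum_{\ell\in K}g_\ell^+\le t(K)=\sum_i|S_i\cap K|$.
Conversely, bound the minimum in \eqref{alt1} by $\mu_I(\ell)$ for $\ell\in K$
and by $f_\ell$ otherwise. Bound the minimum in \eqref{alt2} by $\mu_K(i)$ for
$i\in I$ and by $m$ otherwise. We obtain \eqref{cut}, which is the only
consequence of \eqref{long} used above.
\end{proof}

\section{Corollaries and Open Problems}\label{cor}

The sufficiency proof used only \eqref{adm1}, \eqref{adm2} and \eqref{cut}. This
gives the last corollary of \cite{BH}, and shows that its second hypothesis can
be omitted.

\begin{corollary}\label{average}
Let $r<n$, and suppose that
\[
g_\ell\le\frac{m(r-e_\ell)}{k-r}\le f_\ell\qquad\forall\ell\in[k].
\]
Then $L$ has a completion with diagonal tail $\bd$ if and only if $q\le m-D$.
\end{corollary}

\begin{proof}
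Condition \eqref{adm1} holds, so it is enough to check \eqref{cut}. Let
$\theta:=m/(k-r)\le1$. Since $\mu_{[r]}(\ell)=r-e_\ell$ and
$\mu_K(i)+\mu_{\bar K}(i)=k-r$,
\begin{align*}
g(K)&\le\theta\mu(\bar I,K)+\theta\mu(I,K)\le m|\bar I|+\mu(I,K),\\
f(\bar K)&\ge\theta\mu(I,\bar K)=m|I|-\theta\mu(I,K)\ge m|I|-\mu(I,K).\qedhere
\end{align*}
\end{proof}

\begin{remark}
Let $k=n$. Then $g_\ell=r-e_\ell$, so the hypothesis of Corollary~\ref{average}
is the necessary condition \eqref{adm1}, which now reads
$e_\ell\ge2r-n+d_\ell$. Taking $D=0$ gives Theorem~\ref{cruse}, and taking $D=m$
gives Theorem~\ref{ah}. For these two theorems Lemma~\ref{choose} is not needed,
because $S_i=M_i$ is the only selection and it has $t_\ell=g_\ell$.
\end{remark}

The exchange in Lemma~\ref{repair} uses two rows that do not meet the given
rectangle or its mirror image. If that rectangle is $r\times s$ with $0<r<s$,
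then rows $r+1,\dots,s$ cannot be repaired in this way. Our argument therefore
does not settle the following more general problem of Bahmanian and Hilton
\cite{BH}.

\begin{problem}
For $r<s$, which $r\times s$ $\brho$-latin rectangles occur as the top left
corner of a symmetric $\brho$-latin square?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Andersen} L. D. Andersen, Embedding latin squares with prescribed
diagonal, \emph{Ann. Discrete Math.} 15 (1982), 9--26.

\bibitem{B12} A. Bahmanian, Detachments of hypergraphs I: the Brouwer--Johnson
problem, \emph{Combin. Probab. Comput.} 21 (2012), 483--495.

\bibitem{B22} A. Bahmanian, Ryser's theorem for $\rho$-latin rectangles,
\emph{J. Combin. Theory Ser. A} 190 (2022), 105632.

\bibitem{BH} A. Bahmanian and A. J. W. Hilton, Ryser's theorem for symmetric
$\rho$-latin squares, \emph{Comb. Theory} (2025), arXiv:2209.06401.

\bibitem{BJ} A. Bahmanian and A. Johnsen-Yu, The Andersen--Hoffman theorem for
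equitable rectangles, arXiv:2606.28634 (2026).

\bibitem{Bryant} D. Bryant, On almost-regular edge colourings of hypergraphs,
\emph{Electron. J. Combin.} 23(4) (2016), P4.7.

\bibitem{BM} D. Bryant and B. Maenhaut, Almost regular edge colorings and regular
decompositions of complete graphs, \emph{J. Combin. Des.} 16 (2008), 499--506.

\bibitem{Cruse} A. B. Cruse, On embedding incomplete symmetric Latin squares,
\emph{J. Combin. Theory Ser. A} 16 (1974), 18--22.

\bibitem{CK} R. Cymer and M. Kano, Generalizations of marriage theorem for degree
factors, \emph{Graphs Combin.} 32 (2016), 2315--2322.

\bibitem{FG} A. Frank and A. Gy\'arf\'as, How to orient the edges of a graph?,
in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18,
North-Holland, 1978, 353--364.

\bibitem{GHHO} J. L. Goldwasser, A. J. W. Hilton, D. G. Hoffman and S. \"Ozkan,
Hall's theorem and extending partial Latinized rectangles,
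\emph{J. Combin. Theory Ser. A} 130 (2015), 26--41.

\bibitem{HHKL} K. Heinrich, P. Hell, D. G. Kirkpatrick and G. Liu, A simple
existence criterion for $(g<f)$-factors, \emph{Discrete Math.} 85 (1990),
313--317.

\bibitem{Hoffman} D. G. Hoffman, Completing incomplete commutative Latin squares
with prescribed diagonals, \emph{European J. Combin.} 4 (1983), 33--35.

\bibitem{Lovasz} L. Lov\'asz, Subgraphs with prescribed valencies,
\emph{J. Combin. Theory} 8 (1970), 391--416.

\bibitem{Ryser} H. J. Ryser, A combinatorial theorem with an application to latin
rectangles, \emph{Proc. Amer. Math. Soc.} 2 (1951), 550--552.

\bibitem{deWerra} D. de Werra, Balanced schedules, \emph{INFOR} 9 (1971),
230--237.

\end{thebibliography}

\end{document}
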